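# Free Fields, Persistent Homology and Liouville Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion indexed by an $N\times N$ grid instead of a time axis is the planar Gaussian free field. We find the asymptotics of its persistence diagram: a Weyl law $cN^2\ell^{-3/4}e^{-\ell}$ for the number of bars longer than $\ell$, convergence of exponentially weighted bars to the Liouville measures, a limit law for the longest bars, and a triangular limit shape. The starting point is an exact formula for the mean diagram on an arbitrary graph.

## 1 Introduction

A basic task of *topological data analysis* is to describe the persistence diagram of a random function [ABBSW]. The endpoints of the bars are critical values, which are local quantities. The difficulty lies in their pairing, which depends on the connectivity of level sets at all distances.

On the line the pairing is visible in the crossings of intervals. Baryshnikov [B] used this to compute the intensity and correlations of the diagram of Brownian motion with drift; see also [Pi, CD, Pe]. He left open the passage to Gaussian processes on domains of higher dimension, where the pairing becomes a percolation problem. For smooth stationary fields there are limit theorems at fixed levels, with implicit limits [HL], and approximate formulae [F].

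We treat the canonical planar counterpart of Brownian motion, the *Gaussian free field* on the $N\times N$ grid, which runs as a Brownian bridge along each edge. Much is known about the heights of its peaks [BDZ, BL1, Da, BL3] and about its sign clusters [L, ALS2]. The identity of Lupu and Werner [LW] implies that its longest bar is distributed as the maximum of its absolute value. We know of no earlier asymptotics for the rest of the barcode.

Our main result (Theorem 6.1) holds for all lengths $\ell$ between the lattice scale and the maximum of the field. Its simplest case is the Weyl law
$$\#\{\text{bars longer than }\ell\}\sim c\,N^2\,\ell^{-3/4}e^{-\ell},$$
which determines the length of the $j$-th longest bar up to $o(1)$ whenever $1\ll j\ll N^2$. More generally, place at the peak of each such bar the mass $e^{\gamma b}$, where $b$ is its birth level and $|\gamma|<2$. After explicit normalization, the resulting measure converges to a multiple of the Liouville quantum gravity measure with parameter $\gamma$.

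The longest bars converge to a point process built from the continuum field (Theorem 5.4). On the scale $\log N$ the diagram fills a triangle, with an explicit density exponent (Theorem 7.2). For the discrete free field viewed as a pixel image, we obtain the triangle and, up to bounded factors, the Weyl law, in both homological degrees $0$ and $1$ (Theorem 7.1).

These results rest on an identity (Theorem 3.1) that extends the intensity formula of [B] to every graph. It implies that a harmonic tilt cannot increase the expected total length by which bars exceed $\ell$, and this lets us separate the scales.

Section 2 translates bars into islands, and Section 3 proves the identity. Section 4 collects the known inputs and shows that long bars have a definite spatial size. Section 5 takes the limit at that size, and Section 6 sums the contributions. Section 7 deals with pixel images and the limit shape. Two Gaussian estimates are proved in the Appendix.

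## 2 Persistent Homology and Islands

### 2.1 Bars and Islands

Let $X$ be a compact connected metric graph whose boundary $\partial X$ is a nonempty union of vertices and closed edges. For a continuous $f:X\to\mathbb R$ we consider the persistence module $H_0(\{f>a\}\cup\partial X,\partial X)$, with $a$ decreasing. Our fields are symmetric, so sublevel sets would give the mirror image in law.

**Definition 2.1.** An *island* of $f$ at level $a$ is a component $I$ of $\{f>a\}$ whose closure misses $\partial X$. We write $\mathcal I_a(f)$ for the set of these. The *profile* of $I$ is the continuous function $(f-a)\mathbf 1_I$, and its *height* is $\operatorname{ht}I=\max_If-a$. Its *top* $x(I)$ is its highest point, ties being broken by a fixed traversal of $X$.

The levels at which a given point $x$ is the top of an island form an interval. If it is nonempty, its endpoints are $d<b=f(x)$, and we call $(d,b)$ the *bar with peak $x$*. This is the Elder Rule. The number of bars straddling $[a,a+\ell]$ equals the number of islands at level $a$ of height greater than $\ell$, which is the rank of the corresponding map of the module.

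### 2.2 Weighted Counts

Throughout, $\gamma\in(-2,2)$. For a weight $g\ge0$ on $X$ put
$$S(\ell)=\sum_{\text{bars}:\ b-d>\ell}g(x)\,e^{\gamma(b-\ell)},\qquad 
T(\ell)=\int_{\mathbb R}e^{\gamma a}\sum_{I\in\mathcal I_a(f),\ \operatorname{ht}I>\ell}g(x(I))\,da .$$
We want $S$, but $T$ is easier to handle because it looks at one level at a time.

**Lemma 2.2.** For $0<u<\ell$,
$$e^{-2u}\,\frac{T(\ell)-T(\ell+u)}u\le S(\ell)\le e^{2u}\,\frac{T(\ell-u)-T(\ell)}u .$$

*Proof.* A bar longer than $\ell$ contributes $g(x)\int_d^{b-\ell}e^{\gamma a}da$ to $T(\ell)$, so $T(\ell)=\int_\ell^\infty S(s)\,ds$. The function $e^{\gamma s}S(s)$ is nonincreasing. ∎

For a Borel class $\mathcal A$ of profiles, let $Q_a(f;\mathcal A)$ be the number of islands at level $a$ in $\mathcal A$, and let $T(f;\mathcal A)=\int e^{\gamma a}Q_a(f;\mathcal A)\,da$. We write $T(f;U,\ell)$ when $\mathcal A$ consists of the islands contained in $U$ of height greater than $\ell$.

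**Lemma 2.3.** If $\overline U$ misses the boundary and $|f-f'-c|\le\varepsilon$ on $\overline U$ for a constant $c$, then
$$T(f;U,\ell+2\varepsilon)\le e^{\gamma c+2\varepsilon}\,T(f';U,\ell).$$

*Proof.* Let $I\subset U$ be an island of $f$ at level $a$ of height greater than $\ell+2\varepsilon$, and put $a'=a-c+\varepsilon$. Then $f'\le a'$ on $\partial I$ and $f'(x(I))>a'+\ell$. So $I$ contains an island of $f'$ at level $a'$ of height greater than $\ell$. Different $I$ give different islands. Now integrate in $a$. ∎

## 3 Persistence Diagrams for Free Fields on Graphs

Regard the lengths of the edges as resistances. The *free field* $\varphi$ on $X$ is the continuous centered Gaussian process whose Cameron–Martin space consists of the functions vanishing on $\partial X$, with squared norm $\mathcal E(f)=\int_X(f')^2$. Given its values at the vertices, it is their linear interpolation plus independent Brownian bridges on the non-boundary edges.

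Let $H$ be continuous on $X$ and harmonic off $\partial X$. If $\overline A$ misses $\partial X$, let $H_A$ be the function equal to $H$ on $\overline A$, zero on $\partial X$, and harmonic elsewhere. For $H\equiv1$ this is the equilibrium potential $u_A$, and $\operatorname{cap}A=\mathcal E(u_A)$ is the effective conductance between $A$ and $\partial X$.

**Theorem 3.1.** For every level $a$ and every Borel function $F\ge0$ of the profile,
$$\mathbb E\sum_{I\in\mathcal I_a(\varphi+H)}F(I)=\mathbb E\sum_{I\in\mathcal I_0(\varphi)}F(I)\,e^{-\frac12\mathcal E((H-a)_I)} .$$

For constant $H$ this comparison of levels is known from the work of Drewitz, Prévost and Rodriguez [DPR]. We need it for all harmonic $H$, and follow them in using the Cameron–Martin formula.

*Proof.* Replacing $H$ by $H-a$, assume $a=0$. Cut each edge into $2^j$ equal closed segments, and let $I^j$ be the union of those meeting $I$. Let $\mathbf 1_j$ be the indicator that $I^j$ misses $\partial X$. For each island it increases to $1$.

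Fix a union $A$ of segments missing $\partial X$. The islands of a function $\psi$ with $I^j=A$ are determined by $\psi|_A$, and $\varphi+H=\varphi+H_A$ on $A$. The law of $\varphi+H_A$ has density
$$\rho_A(\psi)=\exp\Big(\sum_z\chi_A(z)\psi(z)-\tfrac12\mathcal E(H_A)\Big)$$
with respect to that of $\varphi$. Here $-\chi_A(z)$ is the sum of the outgoing slopes of $H_A$ at $z\notin\partial X$. Since $H$ is harmonic, $\chi_A$ is carried by the finite set $\partial A$. Summing over $A$ gives
$$\mathbb E\sum_{I\in\mathcal I_0(\varphi+H)}\mathbf 1_j\,G=\mathbb E\sum_{I\in\mathcal I_0(\varphi)}\mathbf 1_j\,G\,\rho_{I^j}\tag{1}$$
for every $G\ge0$ depending on $I$ and on the values of the function on $I^j$.

We claim that $\rho_{I^j}(\psi)\to\rho(I):=e^{-\mathcal E(H_I)/2}$ for each island $I$ of a continuous $\psi$.

- By the maximum principle, $|H-H_A|\le(1-u_A)\max|H|$. Hence $\sum_z|\chi_A(z)|\le\operatorname{cap}(A)\max|H|$, which stays bounded for $A=I^j$.
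- Each point of $\partial I^j$ shares a segment with a zero of $\psi$. So the linear term tends to zero.
- Fix a Cameron–Martin function equal to $H$ near $\overline I$. For large $j$, $H_{I^j}$ is its projection orthogonal to the functions vanishing on $I^j$. These subspaces increase, and their union is dense among the functions vanishing on $\overline I$. So $\mathcal E(H_{I^j})\to\mathcal E(H_I)$.

Fatou's lemma on the right of (1), with $G=F$, gives "$\ge$" in the theorem. Fatou's lemma on the left, with $G=F\rho/\rho_{I^j}$, gives "$\le$". ∎

**Corollary 3.2.** Put $w(s)=\sqrt{2\pi/s}\;e^{\gamma^2/(2s)}$. Then
$$\mathbb EQ_a(\varphi;\mathcal A)=\mathbb E\sum_{I\in\mathcal I_0(\varphi)\cap\mathcal A}e^{-a^2\operatorname{cap}(I)/2},\qquad 
\mathbb ET(\varphi;\mathcal A)=\mathbb E\sum_{I\in\mathcal I_0(\varphi)\cap\mathcal A}w(\operatorname{cap}I).\tag{2}$$
If all islands of the class $\mathcal A$ lie in $U$, then
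$$\mathbb EQ_a(\varphi+H;\mathcal A)\le\mathbb EQ_0(\varphi;\mathcal A),\qquad
\mathbb ET(\varphi+H;\mathcal A)\le\sup_Ue^{\gamma H}\cdot\mathbb ET(\varphi;\mathcal A).\tag{3}$$

*Proof.* Only the last inequality needs an argument. We have $\mathcal E((H-a)_I,u_I)=(\bar H-a)\operatorname{cap}I$, where $\bar H$ is the mean of $H$ under the normalized equilibrium measure of $\overline I$. By Cauchy–Schwarz, $\mathcal E((H-a)_I)\ge(\bar H-a)^2\operatorname{cap}I$. Integrating against $e^{\gamma a}da$ bounds the weight of $I$ by $e^{\gamma\bar H}w(\operatorname{cap}I)$. ∎

**Remark 3.3.** As a check, take $X=[0,L]$, $H(t)=mt$ and $a,m>0$, and let $L\to\infty$. For $I=(s,t)$ the energy tends to $(ms-a)^2/s+m^2(t-s)$. Itô's excursion measure evaluates the resulting mean number of bars straddling $[a,a+\ell]$ as $\frac1m\cdot\frac m2(\coth m\ell-1)=1/(e^{2m\ell}-1)$. This is the formula of [B].

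## 4 Islands on the Square Grid

### 4.1 Setting

Let $X_N\subset[0,N]^2$ be the square grid, with resistance $2\pi$ on each edge and with the perimeter as boundary. Let $\varphi_N$ be its free field and $G_N$ the covariance. Distances and diameters refer to the sup norm of the plane. Put
$$m_N=2\log N-\tfrac34\log\log(N\vee e),\qquad k=\ell^{3/8}e^{\ell/2},\qquad n=\frac Nk,\qquad q=2+\frac{\gamma^2}2<4 .$$
Then $m_k=\ell+\frac34\log2+o(1)$ as $\ell\to\infty$. Thus $k$ is the size of a square in which the maximum of the field is about $\ell$. Constants $c,C$ may depend on $\gamma$, but never on $N$ or $\ell$.

Let $h$ be the continuum free field in $D=(0,1)^2$, with squared Cameron–Martin norm $\frac1{2\pi}\int|\nabla f|^2$. Let $R(x)$ be the conformal radius of $D$ at $x$. The *Liouville measure* is $\mu_\gamma=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(x)}dx$, where $h_\varepsilon$ denotes circle averages. It equals $R^{\gamma^2/2}$ times the multiplicative chaos of $\gamma h$ with mean $dx$, and $\mu_\gamma(D)>0$ almost surely. We write $Z$ for the critical Liouville measure. It is finite, charges every nonempty open set, and satisfies $Z(h+f)=e^{2f}Z(h)$; see [RV, BGL].

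We couple the fields as follows. Rescale the grid by $1/N$ and cut each face along a diagonal. Project $h$ onto the functions that are linear on the triangles, take the vertex values, and add independent bridges. This produces $\varphi_N$. For $f\in C_c^\infty(D)$, the piecewise linear interpolation $f_N$ tends to $f$ in the Cameron–Martin norm, and adding $f_N$ to $h$ adds $f_N$ to $\varphi_N$.

### 4.2 Known Results

**(K1) Markov property and covariance** [LL, L]. On a rectangle $\Lambda$ with integer corners, $\varphi_N=\varphi^\Lambda+H^\Lambda$. Here $\varphi^\Lambda$ is the free field of $\Lambda$, and $H^\Lambda$ is independent of it and harmonic off $\partial\Lambda$. At interior vertices, $\operatorname{Var}\varphi^\Lambda(x)=\log\operatorname{dist}(x,\partial\Lambda)+O(1)$, and
$$G_N(x,y)\le\log\frac N{|x-y|\vee1}+C,\qquad G_N(x,y)=\log\frac{\operatorname{dist}(x,\partial X_N)}{|x-y|\vee1}+O_A(1).$$
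The last formula holds when both points are at distance at least $|x-y|/A$ from $\partial X_N$. Locally uniformly in $D$, the rescaled $G_N$ converges off the diagonal to the covariance of $h$, and $G_N(x,x)=\log N+\log R(x/N)+\text{const}+o(1)$.

**(K2) Extremes at the vertices.** The maximum over vertices exceeds $m_N+s$ with probability at most $Cse^{-2s}$, for $s\ge1$ [BDZ, Lemma 3.8].

For fixed $L$, the probability that two vertices higher than $m_N-L$ are at a distance in $[M,N/M]$ tends to zero as $N\to\infty$ and then $M\to\infty$ [DZ, Theorem 1.1].

Call a vertex a *summit* if it is the highest vertex within distance $\sqrt N$. The triples
$$\big(x/N,\ \varphi_N(x)-m_N,\ (\varphi_N(x)-\varphi_N(x+z))_{z\in\mathbb Z^2}\big)$$
over summits $x$ converge in law to a Poisson process of random intensity $cZ(dx)\otimes e^{-2t}dt\otimes\nu$, where $\nu$ is a deterministic probability measure [BL1; BL2, Theorem 2.9].

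**(K3) Loops and excursions.** The sign clusters of a free field are distributed as the clusters of a Poisson process of loops. Enlarging the zero boundary amounts to deleting the loops that hit it. Given the sign cluster of a point, the field elsewhere is a free field vanishing on that cluster [L].

For $L>0$, one can couple $\varphi_N$ with a Poisson process of boundary-to-boundary excursions, of intensity $L^2/2$ times the excursion measure, so that $\varphi_N>-L$ on all of them [ALS1, Section 2].

**(K4) Continuum clusters** [ALS2, Theorems 1–3 and their construction]. The field $h$ determines a family of pairwise disjoint nontrivial continua in $D$, each carrying a sign. For each $\delta>0$, finitely many have diameter above $\delta$. A given point almost surely lies in none of them.

The rescaled closures of the sign clusters of $\varphi_N$, with their signs, *converge* to this family. This means that for each $\delta>0$, with probability tending to one, there is a partial matching which covers all sets of diameter above $\delta$ on both sides and moves each set by at most $\delta$ in the Hausdorff distance. (To reduce to dyadic meshes, pass to a subsequence along which $N2^{-\lfloor\log_2N\rfloor}$ converges, and rescale.)

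**(K5) Approximation of chaos** [S]. Let $A_N$ be bounded operators from the Cameron–Martin space of $h$ to $L^2(D)$ that converge strongly to the inclusion. Suppose the covariance kernels of the fields $A_Nh$ converge in measure to that of $h$, and the masses of the measures $\exp(\gamma A_Nh-\frac{\gamma^2}2\operatorname{Var}A_Nh)\,dx$ are uniformly integrable. Then the integrals of any $f\in L^1(D)$ against these measures converge in $L^1$ to its integral against the chaos of $\gamma h$.

The next two estimates are proved in the Appendix. Write $\xi_e\ge0$ for the maximum of the bridge added on the edge $e$.

**Lemma 4.1.** Let $0<\beta<2$ and $r\ge1$, and let $\Lambda$ have sides at most $Ar$. With the maximum taken over edges $e$ and their endpoints $x$,
$$\mathbb P\big(\max(\varphi^\Lambda(x)+2\xi_e)>m_r+s\big)\le C_{A,\beta}\,e^{-\beta s}.$$
In particular, the same bound holds for the maximum of $\varphi^\Lambda$ over the whole graph.

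**Lemma 4.2.** (i) Let $B$ be a lattice square of side $r\le N$ meeting $X_N$, and let $\Lambda$ be its $5r$-neighborhood in $[0,N]^2$. Then $\mathbb E\sup e^{\gamma H^\Lambda}\le C(N/r)^{\gamma^2/2}$, the supremum being over points within $2r$ of $B$.

(ii) Let $\Lambda$ be a square of side $K$. Let $U\subset\Lambda$ be a square of side at most $\sigma K$, at distance at least $\theta K$ from $\partial\Lambda$. For a vertex $z\in U$ put $\omega=\sup_{\overline U}|H^\Lambda-H^\Lambda(z)|$. Then for large $K$,
$$\mathbb E\,e^{\gamma H^\Lambda(z)+\omega/\sigma}\le C_\theta\,(N/K)^{\gamma^2/2}.$$

### 4.3 Counting Islands by Size

**Lemma 4.3.** Let $r\ge2$ and let $\Lambda$ have sides at most $Ar$. Each moment of the number of sign clusters of $\varphi^\Lambda$ of diameter at least $r$ is bounded uniformly in $r$ and $\Lambda$. Each island of such diameter has capacity at least $c_A>0$.

*Proof.* The first claim is trivial for bounded $r$. For large $r$, use (K4) to choose $\delta=\delta(A)$ with the following property. In the square of side $2\lceil Ar\rceil$ centered at a vertex $x$, a sign cluster of diameter at least $r$ comes within $\delta r$ of $x$ with probability at most $1/2$.

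For $x\in\Lambda$, reveal one by one the clusters of $\varphi^\Lambda$ at the vertices within $\delta r$ of $x$. By (K3), at each stage the unrevealed clusters can be coupled to lie inside clusters of the larger square. So the conditional probability of finding one more large cluster is at most $1/2$, and their number has a geometric tail. Boundedly many such neighborhoods cover $\Lambda$.

An island of diameter at least $r$ meets at least $r/2$ parallel grid lines. These contain disjoint paths to $\partial\Lambda$, each of resistance at most $2\pi Ar$. ∎

For $r=2,4,8,\dots$, say that an island has *size* $r$ if its diameter lies in $[r,2r)$. Smaller islands have size $1$.

**Proposition 4.4.** Fix $0<p<4$. Let $B$ be a lattice square of side $r\le N$, and let $\mathcal A$ consist of the islands of size $r$ that meet $B$ and have height greater than $\ell\ge1$. Then for all $a$,
$$\mathbb EQ_a(\varphi_N;\mathcal A)\le C_p\min\{1,(r/k)^p\},\qquad
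\mathbb ET(\varphi_N;\mathcal A)\le C_p\,(N/r)^{\gamma^2/2}\min\{1,(r/k)^p\}.$$

*Proof.* Take $\Lambda$ as in Lemma 4.2(i). The islands in question lie within $2r$ of $B$, so they are islands of $\varphi^\Lambda+H^\Lambda$ in $\Lambda$. Condition on $H^\Lambda$ and apply (3) and (2). The capacities are bounded below, by Lemma 4.3 if $r\ge2$ and because $\Lambda$ has bounded size if $r=1$. In view of Lemma 4.2(i), it remains to bound $\mathbb EQ_0(\varphi^\Lambda;\mathcal A)$.

This count has bounded moments of all orders. For $r\ge2$ this is Lemma 4.3. For $r=1$ the count is at most the number of vertices of $\Lambda$ plus the number of upcrossings of $[0,1]$ along its edges. The latter is bounded by a constant times the fourth power of the $\frac14$-Hölder norm of $\varphi^\Lambda$.

The count vanishes unless $\max\varphi^\Lambda>\ell$. For $r\le k$ and any $\beta<2$ we have $\ell-m_r\ge\beta\log(k/r)-C_\beta$. By Lemma 4.1, this event has probability at most $C(r/k)^{\beta^2}$. Choose $\beta^2>p$ and apply Hölder's inequality. ∎

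**Corollary 4.5.** Fix $p\in(q,4)$. Let $\ell\ge1$, $A\ge1$ and $\delta\ge1/N$. For $W\subset[0,N]^2$, let $|W^{Ak}|$ be the area of its $Ak$-neighborhood. Then
$$\mathbb ET(\varphi_N;\operatorname{ht}>\ell)\le Cn^q,\tag{4}$$
$$\mathbb ET(\varphi_N;\operatorname{ht}>\ell,\ I\text{ meets }W)\le Cn^q\big(|W^{Ak}|/N^2+A^{-2}\big).\tag{5}$$
For the class $\mathcal A$ of islands of height greater than $\ell$ and diameter at most $\delta N$,
$$\mathbb EQ_a(\varphi_N;\mathcal A)\le C\delta^{p-2}n^p,\qquad\mathbb ET(\varphi_N;\mathcal A)\le C\delta^{p-q}n^p.\tag{6}$$

*Proof.* Sum Proposition 4.4 over a tiling by $r$-squares and then over $r$. Size $r$ contributes at most $C(N/r)^q\min\{1,(r/k)^p\}$ to $\mathbb ET$, and these terms decay geometrically on both sides of $r=k$. For (5), note that at most $|W^{Ak}|/r^2$ squares meet $W$ when $r\le Ak$. For (6), sum only over $r\le\delta N$. ∎

Thus the islands of height $\ell$ that matter have size of order $k$. The restriction $|\gamma|<2$ is exactly what makes the sum over small sizes converge.

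## 5 The Longest Bars

### 5.1 Peaks

Consider the closed set $\Gamma_N=\{(x/N,t):x\in X_N,\ t\le\varphi_N(x)-m_N\}$. We use Kuratowski convergence of closed subsets of $\overline D\times\mathbb R$.

**Lemma 5.1.** The pair $(h,\Gamma_N)$ converges in law to $(h,\Gamma)$, where $\Gamma=\bigcup_i\{x_i\}\times(-\infty,t_i]$. Given $h$, the points $(x_i,t_i)$ form a Poisson process of intensity $c_*Z(dx)\,e^{-2t}dt$, with $0<c_*<\infty$.

*Proof.* Let $\Gamma_N^{L,M}$ be the part of $\Gamma_N$ over the edges within distance $M+1$ of the summits higher than $m_N-L$. The bridges are independent of the vertex values. So by (K2), $\Gamma_N^{L,M}$ converges in law to
$$\bigcup_{s_i>-L}\{x_i\}\times(-\infty,s_i+\zeta_i^M].$$
Here $(x_i,s_i)$ is the limit process of summits, and the $\zeta_i^M\ge0$ are independent identically distributed marks, increasing with $M$ to limits $\zeta_i$.

Fix $s$, and suppose that an edge $e$ reaches above $m_N-s$. If its higher endpoint $x$ is below $m_N-L$, then $\varphi_N(x)+2\xi_e>m_N+L-2s$. By Lemma 4.1, the existence of such an edge has small probability for large $L$. Otherwise, outside the exceptional event in (K2), $x$ is within distance $M$ of a summit at least as high. Hence $\Gamma_N$ and $\Gamma_N^{L,M}$ agree above $-s$ with probability tending to one as $N$, then $M$, then $L$ tend to infinity.

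The points $(x_i,s_i+\zeta_i)$ are Poisson with intensity $c\,\mathbb E[e^{2\zeta}]\,Z(dx)e^{-2t}dt$. The expectation is finite, since otherwise $\max\varphi_N-m_N$ would tend to infinity in probability, contrary to Lemma 4.1. This proves the convergence of $\Gamma_N$.

The joint law is identified by tilting, as for vertex values in [BGL]. For $f\in C_c^\infty(D)$, the Cameron–Martin tilt that adds $f_N$ to $h$ raises $\Gamma_N$ by $f+o(1)$. So in any subsequential limit, tilting by the exponential associated with $f$ turns the law of $\Gamma$ into that of $\Gamma$ raised by $f$. Given the law of $\Gamma$, these identities determine the joint law. The stated pair satisfies them because $Z(h+f)=e^{2f}Z(h)$. ∎

### 5.2 Continuum Islands

Let $V$ be an open square with $\overline V\subset D$, and let $f\in C_c^\infty(D)$ equal $a$ near $\overline V$. The positive clusters of $h-f$ are defined by absolute continuity. Call those contained in $V$ *islands of $h$ at level $a$*, and let $\mathcal I_a(h)$ collect them as $V\uparrow D$.

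**Lemma 5.2.** For each $a$, this definition is almost surely consistent, and the rescaled closures of the islands in $\mathcal I_a(\varphi_N)$ converge to $\mathcal I_a(h)$ in the sense of (K4).

*Proof.* The field $\varphi_N-f_N$ is built from $h-f_N$. The densities of the laws of $h-f_N$ with respect to that of $h$ are bounded in $L^2$. Also, a measurable function of $h$ is continuous in probability under Cameron–Martin shifts. So (K4) shows that the positive clusters of $\varphi_N-f_N$ converge to those of $h-f$. The discrete clusters contained in $NV$ are exactly the islands at level $a$ contained in $NV$, whatever $f$ is. This gives consistency, and convergence away from $\partial D$.

By (2), the expected number of islands at level $a$ that have diameter at least $\delta N$ and are not contained in $NV$ is at most the same expectation at level $0$. By Lemma 4.3, Cauchy–Schwarz and (K4), the latter tends to zero as $N\to\infty$ and then $V\uparrow D$. ∎

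### 5.3 Pairing the Peaks with the Islands

**Proposition 5.3.** Let $U\subseteq D$ be an open square such that, almost surely, every member of $\mathcal I_a(h)$ contained in $\overline U$ is contained in $U$. Then the number of islands of $\varphi_N$ at level $a$ that lie in $NU$ and reach above $m_N+t$ converges in law to
$$\#\{J\in\mathcal I_a(h):\ J\subset U,\ J\ni x_i\text{ for some }i\text{ with }t_i>t\}.$$
The convergence is joint for finitely many triples $(a,t,U)$.

*Proof.* By Lemmas 5.1 and 5.2 and Skorokhod's theorem, we may assume that $\Gamma_N$ and the relevant families of clusters converge almost surely. By (6), outside an event whose probability is small with $\delta$, every island at level $a$ that reaches above $m_N+t$ has diameter greater than $\delta N$. Only finitely many $t_i$ exceed $t$, and none equals $t$. So it suffices to consider islands $I_N$ converging to a given $J\in\mathcal I_a(h)$.

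Suppose $I_N$ reaches above $m_N+t$ along a subsequence. Then $\Gamma$ meets $J\times\{t\}$, so $J$ contains some $x_i$ with $t_i>t$.

Conversely, let $x_i\in J$ and $t_i>t$. There are points $y_N$ with $y_N/N\to x_i$ and $\varphi_N(y_N)>m_N+t$. We must show that they belong to $I_N$. Take $V\supset J$ and $f$ as in Section 5.2, and consider the positive cluster of $\varphi_N-f_N$ containing $y_N$. If its diameter were at most $\delta N$, with $\delta$ small, it would lie in $NV$ and be an island at level $a$, which we have excluded. So it is matched with one of finitely many disjoint compact clusters of $h-f$. For large $N$ that cluster contains $x_i$, and therefore equals $J$. Hence $y_N\in I_N$. ∎

**Theorem 5.4.** The shifted diagrams $\Xi_N=\sum_{\text{bars}}\delta_{(d,\,b-m_N)}$ of $\varphi_N$ converge in law, for the vague topology, to a point process $\Xi$ on $\mathbb R^2$. For each $L$, the number of bars longer than $m_N-L$ and their shifted endpoints are tight. The law of $\Xi$ is determined by
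$$\Xi\big((-\infty,a]\times(t,\infty)\big)\overset{d}=\#\{J\in\mathcal I_a(h):\ J\ni x_i\text{ for some }i\text{ with }t_i>t\},$$
jointly for all $a$ and $t$ outside a countable set.

*Proof.* Apply (4) with $\ell=m_N-L-1$, for which $n$ is bounded. The case $\gamma=0$ bounds $\mathbb E\sum(b-d-\ell)_+$. So the number of bars longer than $m_N-L$ is tight, and so are their lengths minus $m_N$. Each such bar contributes at least $e^{\pm d-1}$ to $T(\ell)$ for $\gamma=\pm1$, so their death levels are tight too.

Hence subsequential limits exist, and the contents of the quadrants converge along the subsequence for $a,t$ outside a countable set. Proposition 5.3 with $U=D$ identifies their joint laws, and these determine the limit. ∎

We also need the convergence of means. For an open square $U$ with $\overline U\subset D$ and an integer $t$, put
$$Y_K(U,t)=T(\varphi_K;KU,\,m_K+t).$$
Call $U$ *regular* if $\tau(U,t)=\lim_K\mathbb EY_K(U,t)$ exists for every integer $t$.

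**Corollary 5.5.** For each $U$ and $t$, the variables $Y_K(U,t)$ with $K$ large are uniformly integrable. Almost every concentric shrinking of $U$ is regular.

*Proof.* By (6), islands of diameter at most $\delta K$ contribute little in mean, both to $Y_K$ and to the count at any one level. By (2) and Lemma 4.3, the expected number of larger islands at level $a$ is at most $C_\delta e^{-c_\delta a^2}$.

The islands in $KU$ at level $a$ are sign clusters of $\varphi_K-af_K$, where $f=1$ near $\overline U$. By the Cameron–Martin formula, Cauchy–Schwarz and Lemma 4.3, the number of large ones is bounded in $L^2$, uniformly for bounded $a$. These facts give the uniform integrability of $Y_K$ and of the count at each level.

For fixed $a$, the hypothesis of Proposition 5.3 fails for at most countably many concentric squares. For the others, the mean count at level $a$ converges. By Fubini's theorem, for almost every concentric square it converges for almost every $a$. The bounds above allow us to integrate in $a$. ∎

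## 6 Weyl Law and Liouville Measure

**Theorem 6.1.** For each $\gamma\in(-2,2)$ there is a constant $c(\gamma)\in(0,\infty)$ with the following property. Suppose that $\ell\to\infty$ and $n=N\ell^{-3/8}e^{-\ell/2}\to\infty$. Then for every continuous $g$ on $\overline D$,
$$\frac1{n^{2+\gamma^2/2}}\sum_{\substack{\text{bars of }\varphi_N\\ b-d>\ell}}e^{\gamma(b-\ell)}\,g(x/N)\ \longrightarrow\ c(\gamma)\int_Dg\,d\mu_\gamma\qquad\text{in }L^1,$$
where $x$ is the peak of the bar. In particular, the number of bars longer than $\ell$, divided by $N^2\ell^{-3/4}e^{-\ell}$, tends to $c(0)$ in $L^1$.

We may assume $0\le g\le1$. Below, $S(\ell)$ and $T(\ell)$ refer to $\varphi_N$ with the weight $g(\cdot/N)$.

### 6.1 Process Decomposition

We split the field into fine and coarse parts, as is customary in the study of its maximum [BDZ]. Let $K\to\infty$ with $N/K\to\infty$. Place $\lfloor N/K\rfloor^2$ *tiles* $\Lambda_j$ of side $K$ in $[0,N]^2$, starting from a corner. On $\Lambda_j$ write $\varphi_N=\varphi^{(j)}+H$. The $\varphi^{(j)}$ are independent copies of $\varphi_K$, independent of $H$.

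For fixed $z\in D$, let $z_j$ be the vertex at position $\lfloor Kz\rfloor$ in $\Lambda_j$, and put $M_j=(K/N)^qe^{\gamma H(z_j)}$.

**Lemma 6.2.** We have $\sum_jg(z_j/N)M_j\to R(z)^{-\gamma^2/2}\mu_\gamma(g)$ in $L^1$. Moreover, let $Y^{(j)}$ be the value at $\varphi^{(j)}$ of a functional whose laws are uniformly integrable as $K$ varies. Then
$$\sum_jg(z_j/N)\,M_j\,(Y^{(j)}-\mathbb EY^{(j)})\to0\quad\text{in }L^1.$$

*Proof.* Define $A_Nh(x)=H(z_j)$ for $Nx\in\Lambda_j$, and $A_Nh=0$ off the tiles. For $i\ne j$ the covariance of $H(z_i)$ and $H(z_j)$ is $G_N(z_i,z_j)$. By (K1), the covariance of $A_Nh$ converges almost everywhere to that of $h$. It is nonnegative and at most $C_z-\log(|x-y|\vee K/N)$. By Kahane's convexity inequality and the moment bounds for subcritical chaos [RV], the masses in (K5) are bounded in $L^s$ for some $s>1$.

The covariance bound also shows that the operators $A_N$ are uniformly bounded. For $f\in C_c^\infty(D)$, the value of $A_Nf_N$ on a tile is an average of $f$ over the boundary of the tile. So $A_Nf_N\to f$ in $L^2$, and $A_N$ converges strongly to the inclusion. Thus (K5) applies. Finally, by (K1),
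$$(K/N)^{\gamma^2/2}\exp\big(\tfrac{\gamma^2}2\operatorname{Var}A_Nh(x)\big)\to\big(R(x)/R(z)\big)^{\gamma^2/2}$$
boundedly and pointwise. This gives the first claim.

For the second, $\sum\mathbb EM_j$ is bounded, so uniform integrability lets us assume that the $Y^{(j)}$ are bounded. Choose $s\in(1,2]$ with $s\gamma^2<4$. Conditionally on $H$, the $s$-th absolute moment of the sum is at most $C(\sum M_j^2)^{s/2}\le C\sum M_j^s$. And
$$\mathbb E\sum_jM_j^s\le C\,(K/N)^{(s-1)(2-s\gamma^2/2)}\to0 .\qquad∎$$

### 6.2 A Lower Bound

**Lemma 6.3.** For $g=1$, the variable $n^{-q}T(\ell)$ is bounded away from zero in probability.

*Proof.* For $L$ and $K$ large, the following event $E$ has probability at least $1/2$. Some vertex of $K(\frac13,\frac23)^2$ is higher than $m_K-L$, and this square is surrounded, inside $K[\frac14,\frac34]^2$, by a cycle of the grid on which $\varphi_K<L$.

Indeed, the vertex exists with probability close to one by (K2), since $Z$ charges open sets. The excursions reaching the central square have mass bounded below, namely its capacity. From there a random walk draws such a cycle before exiting with probability bounded below. By (K3) applied to $-\varphi_K$, the cycle exists with probability at least $1-e^{-cL^2}$.

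Let $E_j$ be this event for $\varphi^{(j)}$. Take $z=(\frac12,\frac12)$, and let $\omega_j$ be the supremum of $|H-H(z_j)|$ over the copy of $K[\frac14,\frac34]^2$ in $\Lambda_j$. Fix $L'$, and choose the least $K$ with $m_K>\ell+2L+2L'+1$. Then $K\le C_{L'}k$.

On $E_j\cap\{\omega_j\le L'\}$, for every level $a\in H(z_j)+L+L'+[0,1]$, the high vertex lies in an island of height greater than $\ell$ enclosed by the cycle. Therefore
$$n^{-q}T(\ell)\ge c_{L'}\Big(\sum_jM_j\mathbf 1_{E_j}-\sum_jM_j\mathbf 1_{\{\omega_j>L'\}}\Big).$$
By Lemma 6.2, the first sum is at least $c\mu_\gamma(D)-o(1)$ in probability, with $c$ independent of $L'$. By Lemma 4.2(ii), the second has mean at most $Ce^{-L'}$. Since $\mu_\gamma(D)>0$ almost surely and $L'$ is arbitrary, the lemma follows. ∎

### 6.3 Proof of Theorem 6.1

*Cells.* Fix $\varepsilon\in(0,\frac14)$. We shall choose a small $\sigma>0$ and then a very negative integer $t$, both depending only on $\varepsilon$ and $\gamma$.

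Given $\sigma$, divide $[\varepsilon,1-\varepsilon]^2$ into squares of side at most $\sigma$. By Corollary 5.5 we can shrink them slightly to regular squares $U$, whose union has area at least $1-5\varepsilon$. Let $z_U$ be the center of $U$. In each tile $\Lambda_j$ we get a *cell* $U_j$, a copy of $KU$, with the marked vertex $z_{U,j}$. Put
$$\omega_{U,j}=\sup_{\overline{U_j}}|H-H(z_{U,j})|,\qquad Y_{U,j}=T(\varphi^{(j)};U_j,m_K+t).$$
Call the cell *good* if $\omega_{U,j}\le\varepsilon$, and *bad* otherwise.

For the upper bound, take the largest $K$ with $m_K+t\le\ell-2\varepsilon$. For the lower bound, take the least $K$ with $m_K+t\ge\ell+2\varepsilon$. With $\kappa=2^{-3/8}e^{-t/2}$, the ratio $K/k$ tends to $\kappa e^{-\varepsilon}$ in the first case and to $\kappa e^{\varepsilon}$ in the second. In particular, $K\to\infty$ and $N/K\to\infty$.

*Good cells.* By Lemma 2.3, in the two cases respectively,
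$$T(\varphi_N;U_j,\ell)\le e^{2\varepsilon}e^{\gamma H(z_{U,j})}Y_{U,j},\qquad
T(\varphi_N;U_j,\ell)\ge e^{-2\varepsilon}e^{\gamma H(z_{U,j})}Y_{U,j}.\tag{7}$$

*Bad cells.* In the first case, (3) gives for every cell
$$\mathbb E\big[T(\varphi_N;U_j,\ell)\,\big|\,H\big]\le e^{\gamma H(z_{U,j})+2\omega_{U,j}}\,\mathbb EY_K(U,t).$$
In both cases the same expression bounds the conditional mean of $e^{\gamma H(z_{U,j})}Y_{U,j}$. By (4), $\sum_U\mathbb EY_K(U,t)\le C(K/k)^q$, where $C$ does not depend on $\sigma$ or $t$. By Lemma 4.2(ii), the sum of these bounds over the bad cells has mean at most
$$(N/K)^2\cdot C_\varepsilon(N/K)^{\gamma^2/2}e^{-(1/\sigma-2)\varepsilon}\cdot(K/k)^q=C_\varepsilon e^{-(1/\sigma-2)\varepsilon}\,n^q .$$
Fix $\sigma<\frac12$ so that this is at most $\varepsilon n^q$. This also fixes the squares $U$.

*Islands not contained in a cell.* These meet the complement $W$ of the union of the cells. Fix $t$ so negative, that is, $K/k$ so large, that $|W^{k/\varepsilon}|\le6\varepsilon N^2$ for large $N$. By (5), these islands contribute at most $C\varepsilon n^q$ to $\mathbb ET(\ell)$.

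*Summation.* Apply Lemma 6.2 and Corollary 5.5 to each of the finitely many $U$. In $L^1$,
$$n^{-q}\sum_{U,j}g(z_{U,j}/N)\,e^{\gamma H(z_{U,j})}Y_{U,j}\to e^{\pm q\varepsilon}c_\varepsilon\,\mu_\gamma(g),\qquad
c_\varepsilon=\kappa^{-q}\sum_U\tau(U,t)R(z_U)^{-\gamma^2/2},$$
with the plus sign in the first case. The constant $c_\varepsilon$ depends neither on $g$ nor on the sequence $(N,\ell)$. The oscillation of $g(\cdot/N)$ on a tile tends to zero uniformly. Combining this with (7) and the two error bounds, we obtain
$$e^{-6\varepsilon}c_\varepsilon\mu_\gamma(g)-\Delta\le n^{-q}T(\ell)\le e^{6\varepsilon}c_\varepsilon\mu_\gamma(g)+\Delta,\qquad\limsup\mathbb E|\Delta|\le C\varepsilon .$$
Here $C$ does not depend on $\varepsilon$. Taking $g=1$ and using (4) shows that $c_\varepsilon$ is bounded. Hence
$$\limsup\mathbb E\big|n^{-q}T(\ell)-c_\varepsilon\mu_\gamma(g)\big|\le C\varepsilon .$$
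It follows that $c_\varepsilon$ has a limit $\tilde c$ as $\varepsilon\to0$, and that $n^{-q}T(\ell)\to\tilde c\,\mu_\gamma(g)$ in $L^1$. By Lemma 6.3, $\tilde c>0$.

*From $T$ to $S$.* For fixed $u>0$, apply this to $\ell\pm u$. With $n$ still associated with $\ell$, we get $n^{-q}T(\ell\pm u)\to e^{\mp qu/2}\,\tilde c\,\mu_\gamma(g)$. Insert this in Lemma 2.2 and let $u\to0$. The theorem follows, with $c(\gamma)=q\tilde c/2$. ∎

### 6.4 Lengths of Individual Bars

**Corollary 6.4.** Let $\ell_1\ge\ell_2\ge\dots$ be the lengths of the bars of $\varphi_N$. If $j\to\infty$ and $j/N^2\to0$, then in probability
$$\ell_j=\log\frac{N^2}j-\frac34\log\log\frac{N^2}j+\log c(0)+o(1).$$
For fixed $j$, the vector $(\ell_1-m_N,\dots,\ell_j-m_N)$ converges in law in $\mathbb R^j$.

*Proof.* Take for $\ell$ the displayed expression, with $o(1)$ replaced by $\pm\varepsilon$. By Theorem 6.1, the number of longer bars is $(e^{\mp\varepsilon}+o(1))j$. This proves the first claim.

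The same theorem shows that the number of bars longer than $m_N-L_N$ tends to infinity whenever $L_N\to\infty$. So for fixed $j$, the variable $\ell_j-m_N$ is tight from below, and Theorem 5.4 gives the second claim. ∎

## 7 Pixel Images and the Limit Shape

### 7.1 The Discrete Field in Degrees 0 and 1

Now keep only the vertex values of $\varphi_N$. A *pixel island* at level $a$ is a component of the vertex set $\{\varphi_N>a\}$ that contains no boundary vertex, for either 4- or 8-adjacency. Bars are defined as in Section 2.1. With 4-adjacency we get the degree-zero barcode of the image, relative to its boundary. With 8-adjacency, Alexander duality identifies the bars with the degree-one barcode of the cubical complexes spanned by $\{\varphi_N\le a\}$.

Let $S^\square$ and $T^\square$ be the corresponding counts, with $g=1$.

**Theorem 7.1.** For either adjacency, $\mathbb ES^\square(\ell)\le Cn^q$ for $\ell\ge2$. Under the assumptions of Theorem 6.1, $n^{-q}S^\square(\ell)$ is tight in $(0,\infty)$. In particular, the first formula of Corollary 6.4 holds with an error bounded in probability.

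*Proof.* For $a\ne0$, send a pixel island to the component of $\{\varphi_N>a\}\subset X_N$ containing its top. All vertices of that component belong to the pixel island. So the map is injective, takes values in the islands, and does not decrease heights. Thus $T^\square\le T$, and the bound on the mean follows from (4) and Lemma 2.2 with $u=1$.

The proof of Lemma 6.3 applies unchanged to $T^\square$, because even an 8-connected path cannot cross a cycle of the grid without using one of its vertices. Also $\mathbb ET^\square(\ell+u)\le Ce^{-u}n^q$, by (4). The left inequality of Lemma 2.2, with $u$ large and fixed, now bounds $n^{-q}S^\square(\ell)$ away from zero in probability. ∎

### 7.2 The Triangle

Rescale each bar to the point $(u,v)=(d,b)/(2\log N)$, and write $\lambda=v-u$. Let
$$\triangle=\{\lambda\ge0,\ |u|\le1-\lambda\}$$
be the triangle with vertices $(-1,-1)$, $(1,1)$ and $(0,1)$.

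**Theorem 7.2.** For $\varphi_N$, and for either pixel barcode, the rescaled diagram converges to $\triangle$ in the Hausdorff distance, in probability. For $(u,v)$ in the interior of $\triangle$, the number of its points within distance $\varepsilon$ of $(u,v)$ is
$$N^{\,2(1-\lambda)-2u^2/(1-\lambda)+o(1)},$$
where $o(1)$ tends to zero in probability as $N\to\infty$ and then $\varepsilon\to0$.

*Proof.* Denote the points of the diagram by $(u',v')$, with $\lambda'=v'-u'$. Taking $\ell=2\lambda\log N$ in Theorem 6.1 or 7.1 gives, for $0<\lambda<1$ and $|\gamma|<2$,
$$\sum_{\lambda'>\lambda}N^{2\gamma(v'-\lambda)}=N^{(1-\lambda)(2+\gamma^2/2)+o(1)}\tag{8}$$
in probability. By (4) and Lemma 2.2, the right side bounds the mean of the left side for every $\lambda>0$. So the expected number of points within $\varepsilon$ of $(u,v)$ is at most
$$N^{(1-\lambda)(2+\gamma^2/2)-2\gamma u+O(\varepsilon)}.$$

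In the interior of $\triangle$, the choice $\gamma=2u/(1-\lambda)$ gives the stated upper bound. If $\lambda>0$ and $|u|>1-\lambda$, the exponent is negative for a suitable $\gamma$ near $\pm2$. Moreover, $\max|\varphi_N|\le(2+o(1))\log N$ by Lemma 4.1. By compactness, the diagram lies in any given neighborhood of $\triangle$ with probability tending to one.

For the lower bound keep $\gamma=2u/(1-\lambda)$. Two groups of terms are negligible in (8).

- Applying (8) at $\gamma\pm\eta$ shows that the terms with $|v'-v|>\varepsilon$ make up a fraction at most $N^{\eta^2/2-2\eta\varepsilon+o(1)}$ of the sum. This tends to zero for small $\eta>0$.
- Applying (8) at $\lambda+\varepsilon$ shows that the terms with $\lambda'>\lambda+\varepsilon$ make up a fraction at most $N^{-\varepsilon(2-\gamma)^2/2+o(1)}$.

Each remaining term equals $N^{2\gamma u+O(\varepsilon)}$ and comes from a point within $2\varepsilon$ of $(u,v)$. This gives the lower bound. The exponent is positive in the interior of $\triangle$, so the diagram fills the triangle. ∎

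## 8 Concluding Remarks

- The constants $c(\gamma)$ are obtained as limits, and we have no closed form for them. They involve the constant $c_*$ of Lemma 5.1, which is not explicit either.
- For pixel images we have not proved that the Weyl constant exists. This would require, among other things, an analogue of (K4) for the discrete field, whose clusters are conjectured in [ALS2] to have a different limit.
- At $|\gamma|=2$, which corresponds to the two upper sides of the triangle, the estimate of Corollary 4.5 breaks down. We expect logarithmic corrections there.
- Theorem 3.1 holds on every finite graph. It could serve as a starting point for lattices of higher dimension.

## Appendices

### A. Proof of Lemma 4.1

A related perturbation estimate appears in [BDZ]. Sort the pairs $(x,e)$ by the four directions of $e$ at $x$. Within one direction the $\xi_e$ are independent and have Gaussian tails. So it suffices to bound $\max_x(\varphi^\Lambda(x)+\sigma\eta_x)$ over vertices, for a fixed $\sigma\ge0$ and independent standard normals $\eta_x$.

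Adding an independent centered Gaussian field reduces the probability that the maximum exceeds a given value by at most a factor $2$. Thus, after a translation, we may replace $\varphi^\Lambda$ by the restriction of $\varphi_{r'}$ to a centrally placed $\Lambda$, where $r'=4\lceil Ar\rceil$. We may also add $a_x\eta$, with one further standard normal $\eta$ and any numbers $a_x\ge0$.

Compare the result with $\varphi_{Lr'}(Lx)$, for a large integer $L$. By (K1), for $x\ne y$ in $\Lambda$ the covariances $G_{r'}(x,y)$ and $G_{Lr'}(Lx,Ly)$ differ by at most a constant $C_0$ independent of $L$. The variances differ by $\log L+O(1)$. Choose the $a_x$ to equalize the variances, with $L$ so large that all $a_x^2\ge C_0$. Our field then has the larger covariances. By Slepian's inequality, its maximum is stochastically dominated by the vertex maximum of $\varphi_{Lr'}$. Since $m_{Lr'}\le m_r+C$, (K2) completes the proof. ∎

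### B. Proof of Lemma 4.2

(i) Extend $v=(e^{\gamma H^\Lambda}-1)_+$ by zero outside $[0,N]^2$. It is a nonnegative discrete subharmonic function inside the $5r$-neighborhood of $B$. By the mean value inequality, its maximum within $2r$ of $B$ is at most a constant times its average over the vertices within $3r$ of $B$. At these vertices (K1) gives
$$\operatorname{Var}H^\Lambda=\operatorname{Var}\varphi_N-\operatorname{Var}\varphi^\Lambda\le\log(N/r)+C.$$
Now take expectations.

(ii) Let $V$ be the set of vertices of $\Lambda$ at distance at least $\theta K/2$ from $\partial\Lambda$. Let $\rho\le N$ be the distance from the center of $\Lambda$ to $\partial X_N$. By (K1), the covariance of $H^\Lambda$ on $V\times V$ is $\log(\rho/K)+O_\theta(1)$. In particular, $\mathbb Ee^{\gamma H^\Lambda(z)}\le C_\theta(N/K)^{\gamma^2/2}$.

Tilt the law by $e^{\gamma H^\Lambda(z)}$. The differences $H^\Lambda(y)-H^\Lambda(z)$, for $y\in V$, are then Gaussian with means and variances $O_\theta(1)$. By the gradient estimate for discrete harmonic functions, $\omega/\sigma$ is at most $C_\theta$ times the average of their absolute values. By Jensen's inequality, the tilted mean of $e^{\omega/\sigma}$ is bounded by a constant depending only on $\theta$. ∎
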